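\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newcommand{\myqed}{\hfill\rule{.1in}{.1in}\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb P^1}
\newcommand{\T}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\Res}{Res}

\title{The Spectral Data of Monopoles\\ with Arbitrary Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

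\begin{document}
\maketitle

\begin{abstract}
We determine which configurations of algebraic curves are the spectral data of a Euclidean monopole with maximal symmetry breaking, for every compact simple gauge group. This was done by Hitchin for $SU(2)$ and by Hurtubise and Murray for the classical groups. The result is new for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. It rests on a cohomological criterion for nonsingularity which is uniform in the group and needs no genericity hypothesis. We also show that monopoles with smooth, transverse spectral curves are dense.
\end{abstract}

\section{Overview and statement of results}

\subsection{Monopoles and their spectral curves}

Let $G$ be a compact simple Lie group, which we may take to be simply connected. A $G$-monopole is a connection $\nabla$ and Higgs field $\Phi$ on $\R^3$ satisfying
\[
F_\nabla=*\nabla\Phi
\]
and such that $-i\Phi$ is conjugate to $\mu-\kappa/2r+O(r^{-2})$ at large distance $r$. The mass $\mu$ and charge $\kappa$ lie in a Cartan subalgebra. We always suppose that $\mu$ is regular, which is the case of maximal symmetry breaking.

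The theory began with $SU(2)$. Hitchin \cite{H82} attached to a monopole a curve $S$ in the space $\T=T\CP$ of oriented lines and proved that it determines the monopole. A suitable curve always gives a solution of the equations, but the solution may have singularities. In \cite{H83} Hitchin found the condition that excludes them: for mass $1$ and charge $k$ it is
\[
H^0(S,L^z(k-2))=0\qquad\mbox{for } 0<z<2.
\]

Murray \cite{M} then showed that a $G$-monopole has one curve for each node of the Dynkin diagram. Hurtubise and Murray proved that these curves, with some data at their intersections, determine a generic monopole for any $G$ \cite{HM90}. For the classical groups they also found which data occur \cite{HM89}, by passing to Nahm's equations through the defining representation.

For the exceptional groups this last problem has, to our knowledge, remained open. Nahm's equations for a general group are discussed in \cite{HM90}, and a Nahm construction for certain $G_2$ charges is proposed in \cite{SZ}. Jarvis \cite{J} classified monopoles for every $G$ by rational maps, but his analytic proof does not identify the curves. The difficulty is that an exceptional monopole is a very degenerate $SU(N)$ monopole. Its curves have multiple components and the eigenvalues of its Higgs field may coincide. Here we give a solution that treats all groups alike.

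\subsection{Summary of results}\label{summary}

Let $\alpha_i$, $\alpha_i^\vee$, $\omega_i$ be the simple roots, coroots and fundamental weights, and let $Y_i$ be the lowering operators. Put
\[
\lambda_i=\alpha_i(\mu)>0,\qquad \kappa=\sum m_i\alpha_i^\vee,\qquad n_{ij}=-\alpha_i(\alpha_j^\vee)\quad(j\neq i).
\]
The line bundles $L^a(n)$ on $\T$, the real structure $\sigma$ and the conjugation $f\mapsto f^*$ are recalled in section \ref{defs}. For a weight $\nu$ we write
\[
L^\pm_\nu=L^{\nu(\mu)}(\mp\nu(\kappa)).
\]

By \emph{spectral data} we mean curves $S_i=\{\psi_i=0\}$, where $\psi_i=\eta^{m_i}+\cdots\in H^0(\T,\cO(2m_i))$, such that $S_i$ and $S_j$ meet transversally whenever the nodes $i,j$ are joined, together with a partition $S_i\cap S_j=S_{ij}\sqcup S_{ji}$ for each joined pair. A monopole whose curves have this transversality is called \emph{generic}. The first two conditions on spectral data are these.
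\begin{itemize}
\item[(A)] Each $S_i$ is real and $\sigma(S_{ij})=S_{ji}$.
\item[(B)] The bundle $L^{-\lambda_i}(\sum_j n_{ij}m_j)$ has a section $\xi_i$ on $S_i$ with divisor $\sum_j n_{ij}S_{ij}$ and
\begin{equation}\label{sign}
\xi_i\xi_i^*=(-1)^{m_i-1}\prod_{j\ne i}\psi_j^{n_{ij}}.
\end{equation}
\end{itemize}

To state the third, fix a nontrivial unitary representation $V=\bigoplus V_\nu$. Near a point $p\in\T$, order the nodes with $p\in S_i$ so that $j$ precedes $i$ whenever $p\in S_{ij}$. Extend $\xi_i$ off $S_i$ so that it is divisible by $\psi_j^{n_{ij}}$ for these $j$, and form the ordered product
\begin{equation}\label{nfactor}
\mathbf n=\prod_i\exp(\xi_iY_i/\psi_i).
\end{equation}
Let $E$ be the sheaf of meromorphic sections $e$ of $\bigoplus V_\nu\otimes L^-_\nu$ for which $\mathbf ne$ is holomorphic. For $z\in\R$ let $V_z^+$ be the sum of the $V_\nu$ with
\[
\nu(\mu)>z,\qquad\mbox{or}\qquad \nu(\mu)=z\mbox{ and }\nu(\kappa)\le0,
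\]
and let $V_z^-$ be the sum of the others. Let $E^\pm_z\subset E$ consist of the sections with values in $V_z^\pm$, and set
\begin{equation}\label{Fz}
\cF_z=\bigl(E/(E_z^++E_z^-)\bigr)\otimes L^{-z}.
\end{equation}
This sheaf is supported on $S=\bigcup S_i$. It is zero for large $|z|$, and between consecutive values of $\nu(\mu)$ it changes only by powers of $L$. The third condition is
\begin{itemize}
\item[(C)] $H^0(\T,\cF_z(-2))=0$ for all $z\in\R$.
\end{itemize}
For $SU(2)$ and $V=\C^2$ this is Hitchin's condition. Our main result is

\medskip\noindent{\bf Theorem \ref{main}.} {\sl For every compact simple group $G$, taking spectral data is a bijection from the gauge equivalence classes of generic monopoles of mass $\mu$ and charge $\kappa$ onto the spectral data satisfying (A), (B) and (C). Any one nontrivial representation may be used in (C).}
\medskip

{\bf Section \ref{secdata}} translates spectral data into holomorphic bundles with two Borel reductions, which we call flagged bundles. {\bf Section \ref{secvan}} shows that (C) is necessary and {\bf section \ref{secnonsing}} that it is sufficient. Neither uses transversality, and together they give

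\medskip\noindent{\bf Theorem \ref{criterion}.} {\sl A real flagged bundle comes from a monopole if and only if it satisfies (C) for one nontrivial representation. It then satisfies (C) for all of them.}
\medskip

In {\bf section \ref{secdef}} we prove that every monopole is a limit of generic ones. In {\bf section \ref{secfurther}} we write (C) for $E_6$ and $E_7$ in terms of line bundles on the individual curves.

Several ideas below are borrowed. The use of the Penrose transform with a maximum principle, and of the positivity of Nahm's operator, is Hitchin's \cite{H83}. The sheaves $\cF_z$ generalise those of \cite{HM89}, and the description by relative position of flags follows \cite{M,HM90}. When $z$ is one of the values $\nu(\mu)$, exponential decay is not available. Nash \cite{N} proved a vanishing theorem of this borderline kind for $SU(2)$ from $O(r^{-1})$ decay, and used it to apply Kodaira's theorem to the spectral curve. We use both of his techniques. The main new step is lemma \ref{crossing}, which carries positivity across such a value for arbitrary curves and multiplicities.

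\section{Flagged bundles and spectral data}\label{secdata}

\subsection{Definitions and elementary properties}\label{defs}

We use coordinates $(\eta,\zeta)$ on $\T$. We write $\pi:\T\to\CP$ for the projection, $U_0=\{\zeta\ne\infty\}$, $U_\infty=\{\zeta\neq0\}$ and $\gamma=\eta/\zeta$. Reversing orientation is the map $\sigma(\eta,\zeta)=(-\bar\eta/\bar\zeta^2,-1/\bar\zeta)$. The lines through $x\in\R^3$ form the curve
\[
P_x:\quad \eta=\eta_x(\zeta)=(x_1+ix_2)+2x_3\zeta-(x_1-ix_2)\zeta^2,
\]
with $\zeta=0$ the positive $x_3$-direction.

A section of $L^a(n)$ is a pair with $f_0=e^{a\gamma}\zeta^nf_\infty$. Its conjugate is the section of $L^{-a}(n)$ given by
\[
(f^*)_0=\overline{f_\infty\circ\sigma},\qquad (f^*)_\infty=(-1)^n\,\overline{f_0\circ\sigma}.
\]
Conjugation is multiplicative, $f^{**}=(-1)^nf$ and $\eta^*=-\eta$. So $S_i$ is real exactly when $\psi_i^*=(-1)^{m_i}\psi_i$.

On $P_x$ the bundle $L^a$ has the section $\ell_x^a$ equal to $\exp a(x_3-(x_1-ix_2)\zeta)$ over $U_0$. It satisfies $\ell^a_x(\ell_x^a)^*=1$. Moving $x$ a distance $t$ along a line multiplies its value at that line by $e^{at}$. These sections show that translations of $\R^3$ preserve $L^a$ together with its conjugation.

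Let $T\subset G$ be the maximal torus, $B^\pm=T^\C N^\pm$ the Borel subgroups and $\theta$ the involution of $G^\C$ fixing $G$. A \emph{real structure} on a holomorphic principal $G^\C$-bundle $\cP$ over $\T$ is an antiholomorphic involution $\tau$ covering $\sigma$ with $\tau(pg)=\tau(p)\theta(g)$. On $E=\cP\times_{G^\C}V$ it induces a sesquilinear pairing between the fibres at conjugate points. For local sections, $\langle e,e'\rangle$ is holomorphic and $\langle e',e\rangle=\langle e,e'\rangle^*$. We extend the pairing to twists by $\langle ef,e'f'\rangle=\langle e,e'\rangle ff'^*$.

We impose the usual boundary conditions \cite{H82,M,HM89}. Outside a ball, $-i\Phi$ is conjugate to a function $\mu-\kappa/2r+O(r^{-2})$ with angular derivatives $O(r^{-2})$, and $|\nabla\Phi|=O(r^{-2})$. They are used only through the following known result.

\begin{theorem}[\cite{H82,M}; see also \cite{HM89,HM90}]\label{known}
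\begin{enumerate}
\item[(i)] Solving $(\nabla_t-i\Phi)s=0$ along oriented lines identifies solutions of the Bogomolny equations on $\R^3$, up to gauge, with pairs $(\cP,\tau)$ such that $\cP$ is trivial on every $P_x$ and the Hermitian forms on the spaces $H^0(P_x,E)$ are positive definite for all $V$. The passage from bundle to solution is local in $x$.
\item[(ii)] For a monopole, the exponential rates of growth of solutions as $t\to\pm\infty$ define holomorphic reductions $R^\pm$ of $\cP$ to $B^\pm$, interchanged by $\tau$. The line bundle associated to $R^\pm$ by a weight $\nu$ is isomorphic to $L^\pm_\nu$. The reductions are opposite outside a compact set.
\end{enumerate}
\end{theorem}

Suppose that $\cP$ has reductions $R^\pm$ whose associated line bundles are identified with the $L^\pm_\nu$. Trivialise these line bundles locally and choose frames $\mathbf r^\pm$ of $R^\pm$ inducing the trivialisations. Then $\mathbf r^+=\mathbf r^-g$, where $g$ is well defined up to $N^-$ on the left and $N^+$ on the right. If $v_i$ is a unit highest weight vector of weight $\omega_i$, put
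\[
\psi_i=(gv_i,v_i),\qquad \xi_i=(gv_i,Y_iv_i),\qquad \xi_i'=(gY_iv_i,v_i).
\]
The $\psi_i$ are global sections of $\cO(2m_i)$. The $\xi_i$ and $\xi'_i$ are well defined on $S_i=\{\psi_i=0\}$, as sections of $L^{\mp\lambda_i}(\sum_j n_{ij}m_j)$ respectively.

\begin{definition}
A flagged bundle is a bundle $\cP$ with such reductions and identifications for which every $\psi_i$ is monic of degree $m_i$ in $\eta$. It is generic if joined curves meet transversally. It is real if it has a real structure interchanging $R^\pm$ which induces the pairing $ee'^*$ on each $L^+_\nu\times L^-_\nu$.
\end{definition}

Off $S$ the intersection $R^+\cap R^-$ is a reduction to $T^\C$, and $L_\nu^+$ is identified with $L_\nu^-$ by
\[
\psi^\nu=\prod_i\psi_i^{\nu(\alpha_i^\vee)}.
\]
In particular a flagged bundle has no automorphisms. The subspaces $V^\pm_z$ are $B^\pm$-invariant, so they define subbundles $E_z^\pm\subset E$. We define $\cF_z$ for any flagged bundle by \eqref{Fz}.

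Every flagged bundle has a conjugate $\cP^\sigma$. This is $\sigma^*\overline{\cP}$, with $G^\C$ acting through $\theta$ and the reductions interchanged. Its identifications are chosen so that the tautological pairing of $\cP$ with $\cP^\sigma$ is $ee'^*$ on $L_\nu^+\times L_\nu^-$ and $(-1)^{\nu(\kappa)}ee'^*$ on $L^-_\nu\times L^+_\nu$. Then $\cP^{\sigma\sigma}=\cP$. As there are no automorphisms, $\cP$ is real if and only if $\cP\simeq\cP^\sigma$. Computing the pairing in the two ways shows that $g^\sigma$ is the conjugate transpose of $g$ up to these signs, so that
\begin{equation}\label{conj}
(\psi_i^\sigma)^*=(-1)^{m_i}\psi_i,\qquad(\xi_i^\sigma)^*=(-1)^{m_i}\xi'_i.
\end{equation}

\subsection{The spectral data}

Let $\phi_i:SL_2(\C)\to G^\C$ be the homomorphism of the root $\alpha_i$. For an ordering $\prec$ of the nodes, consider the ordered product
\begin{equation}\label{normalform}
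g=\prod_i\phi_i\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}.
\end{equation}
Take the Gauss decomposition of each factor. Raising and lowering operators of different nodes commute, so we can collect terms and obtain
\begin{equation}\label{minors}
\psi_i=a_i,\qquad \xi_i=c_i\prod_{j\prec i}\psi_j^{n_{ij}},\qquad\xi_i'=b_i\prod_{j\succ i}\psi_j^{n_{ij}}.
\end{equation}
Moreover the $N^-$ factor of $g$ is the product \eqref{nfactor}.

\begin{lemma}\label{localform}
Near any point $p$, a generic flagged bundle has frames in which $g$ takes the form \eqref{normalform}, with $b_i=c_i=0$ whenever $p\notin S_i$.
\end{lemma}

\pf Let $g(p)$ lie in the cell $B^-wB^+$, whose codimension is the length of $w$. The $i$th minor vanishes on this cell exactly when $s_i\le w$.

Suppose that a reduced word for $w$ repeats a letter $s_i$. Then a neighbour $s_j$ occurs between two copies of it, so $w\ge s_is_j$ and $w\geq s_js_i$. Hence $g(p)$ lies on two distinct codimension two subvarieties of the common zero set of the $i$th and $j$th minors. The differentials of these minors are therefore dependent at $g(p)$, which contradicts transversality.

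So $w=s_{i_1}\cdots s_{i_l}$ with distinct letters. The products
\[
\phi_{i_1}\begin{pmatrix}y_1&-1\\1&0\end{pmatrix}\cdots\phi_{i_l}\begin{pmatrix}y_l&-1\\1&0\end{pmatrix}
\]
sweep out the standard transversal $(N^+\cap wN^-w^{-1})w$ to the cell. After changing frames, $g$ is thus such a product times a $T^\C$-valued function. We distribute the latter among the factors. \myqed

For joined nodes we let $S_{ij}$ be the set of $p\in S_i\cap S_j$ at which $s_j$ precedes $s_i$ in $w$. This defines the spectral data of a generic flagged bundle. On $S_i$ we have $b_ic_i=-1$. So by \eqref{minors} the divisor of $\xi_i$ is $\sum_j n_{ij}S_{ij}$, and
\begin{equation}\label{xixi}
\xi_i\xi_i'=-\prod_{j\ne i}\psi_j^{n_{ij}}\qquad\mbox{on }S_i.
\end{equation}

\begin{proposition}\label{dictionary}
Any spectral data, together with sections $\xi_i$ having the divisors in (B), come from a unique flagged bundle. It is real if and only if (A) and \eqref{sign} hold. Its sheaves $E$ and $\cF_z$ are those of section \ref{summary}.
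\end{proposition}

\pf We first prove uniqueness over any open set. Two flagged bundles with the same $\psi_i$ are uniquely isomorphic off $S$. In the frames $\mathbf r^-$ the isomorphism is $\hat{\mathbf n}\mathbf n^{-1}$, where $\mathbf n$ and $\hat{\mathbf n}$ are the two $N^-$ factors. Suppose that $p$ does not lie on two joined curves. Then the $Y_i$ with $p\in S_i$ commute, and lemma \ref{localform} gives
\[
\hat{\mathbf n}\mathbf n^{-1}=\prod_i\exp\bigl((\hat\xi_i-\xi_i)Y_i/\psi_i\bigr).
\]
This is holomorphic if $\hat\xi_i=\xi_i$ on $S_i$. The isomorphism extends over the remaining finite set by Hartogs' theorem, and it respects the flags by continuity.

It is now enough to prove existence locally. The Dynkin diagram is a tree, so there is an ordering with $j\prec i$ whenever $p\in S_{ij}$. For $p\in S_i$, the quotient $\xi_i/\prod_{j\prec i}\psi_j^{n_{ij}}$ is a unit on $S_i$ near $p$. Extend it to a unit $c_i$ on $\T$. In \eqref{normalform} take the $i$th matrix to be
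\[
\begin{pmatrix}\psi_i&-1/c_i\\c_i&0\end{pmatrix}\quad\mbox{if }p\in S_i,\qquad
\begin{pmatrix}\psi_i&0\\0&1/\psi_i\end{pmatrix}\quad\mbox{otherwise}.
\]
By \eqref{minors} this has the prescribed data.

By uniqueness and \eqref{conj}, the bundle is real if and only if the curves are real and $\xi_i^*=(-1)^{m_i}\xi'_i$. By \eqref{xixi} the last equation is equivalent to \eqref{sign}. Conjugation replaces $w$ by $w^{-1}$, so a real bundle also has $\sigma(S_{ij})=S_{ji}$.

Finally, $\mathbf r^-\mathbf n$ is a frame of $R^+\cap R^-$. A vector with components $e$ in this frame has components $\mathbf ne$ in the frame $\mathbf r^-$, which gives the description of $E$. \myqed

\subsection{Behaviour at infinity}

Let $\cP$ be a flagged bundle. Let $K\subset\T$ be the set of lines meeting a closed ball about the origin, so large that $S$ lies in the interior of $K$. Define $q:\R^3\times\CP\to\T$ by $q(x,\zeta)=(\eta_x(\zeta),\zeta)$. For large $r=|x|$ the set $q^{-1}K$ has two components $K^\pm$, consisting of the lines which point outwards and inwards at $x$. Each meets $\{x\}\times\CP$ in a disc of radius $O(r^{-1})$.

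Suppose that $\cP$ has a real structure $\tau$ interchanging $R^\pm$. Since $N^+$ is contractible, there is a smooth $T^\C$-reduction $Q^+\subset R^+$ which equals $R^+\cap R^-$ outside a compact subset of the interior of $K$. Put $Q^-=\tau Q^+$. These reductions give two smooth splittings $E=\bigoplus V_\nu\otimes L_\nu^\pm$.

\begin{proposition}\label{far}
Suppose that $\tau$ induces the pairing $\epsilon_i\,ee'^*$ on $L^+_{\omega_i}\times L^-_{\omega_i}$, with $\epsilon_i=\pm1$. Then $\cP$ is trivial on $P_x$ for $r\ge r_0$, where $r_0$ is locally uniform in families. The resulting Hermitian forms are positive definite for all $V$ if and only if every $\epsilon_i=1$. In that case the following hold.
\begin{enumerate}
\item[(i)] The solution on $\{r>r_0\}$ satisfies the boundary conditions. It is exponentially close, with all derivatives, to an abelian solution.
\item[(ii)] If $(x,\zeta)\in K^\pm$ and $e\in E_{q(x,\zeta)}$ has components $e_\nu$ in the splitting given by $Q^\pm$, then its norm in $H^0(P_x,E)$ is uniformly comparable to
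\[
\sum_\nu|e_\nu|\,r^{\pm\nu(\kappa)/2}e^{\mp\nu(\mu)r}.
\]
\end{enumerate}
\end{proposition}

\pf Let $Q$ be the reduction of $q^*\cP$ which is $q^*Q^+$ outside $K^-$ and $q^*Q^-$ outside $K^+$. Its line bundle of weight $\omega_i$ is obtained by gluing $L^+_{\omega_i}$ to $L^-_{\omega_i}$ by $\psi_i$. We give it the $\dbar$-operator of these bundles.

The polynomial $r^{-m_i}\psi_i|_{P_x}$ is smooth in $(1/r,x/r)$ and equals $\eta_{x/r}^{m_i}$ at $1/r=0$. Separating its two clusters of roots, we get
\[
\psi_i|_{P_x}=(-1)^{m_i}p_ip_i^*,
\]
where $p_i\in H^0(\CP,\cO(m_i))$ has its zeros in $K^-$. Locally in $x/r$ we may take $r^{-m_i/2}p_i$ smooth in $(1/r,x/r)$. The sign is checked in the limit: for $x/r=(0,0,1)$ we have $\eta_{x/r}=2\zeta=-pp^*$ with $p=\sqrt2$.

Put $\ell=\ell_x^{\omega_i(\mu)}$. The sections $\ell/p_i$ of $L^+_{\omega_i}$ and $(-1)^{m_i}p_i^*\ell$ of $L^-_{\omega_i}$ glue to a nowhere vanishing section whose norm squared is $\epsilon_i$. We obtain a frame $\mathbf q$ of $Q$ on $P_x$ with $\tau\mathbf q=\mathbf q\epsilon$, where $\epsilon\in T$ and $\omega_i(\epsilon)=\epsilon_i$. The estimate in (ii) holds for the norm defined by $\mathbf q$. Thus $Q$ defines an abelian solution. Differentiating $\log|\ell/p_i|$ along an outward radial line shows that its Higgs field satisfies $-i\Phi^0=\mu-\kappa/2r+O(r^{-2})$, where the error is $r^{-2}$ times a smooth function of $(1/r,x/r)$.

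The $\dbar$-operators of $q^*\cP$ and $Q$ differ by a form $\beta$. This is supported in $K^+\cup K^-$, and it takes values in the positive root spaces on $K^+$ and the negative ones on $K^-$. Since $\mu$ is regular, the estimate just obtained shows that $\beta$ and all its derivatives decay exponentially in the frame $\mathbf q$.

On $\CP$, the operator $\dbar$ is an isomorphism from functions of mean zero to $(0,1)$-forms. By the implicit function theorem there is a unique small $\mathfrak g^\C$-valued function $y$ of mean zero such that $\mathbf qe^y$ is a holomorphic frame of $\cP$ on $P_x$. It decays exponentially with all derivatives. Uniqueness gives $\tau(\mathbf qe^y)=\mathbf qe^y\epsilon$, so the Hermitian form in this frame is $(\epsilon v,v')$. This proves the statement about positivity, and (ii).

The connection and Higgs field are read off from the remaining components of the $\dbar$-operator in the frame $\mathbf qe^y$, which gives (i). All the estimates are uniform in compact families. \myqed

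The torus $T$ acts on real flagged bundles by changing both identifications of weight $\nu$ by $\nu(t)$. This multiplies $\xi_i$ by $\alpha_i(t)^{-1}$.

\begin{corollary}\label{monflag}
Monopoles up to gauge correspond bijectively to $T$-orbits of real flagged bundles that are trivial on every $P_x$.
\end{corollary}

\pf Start with a monopole. The identifications in theorem \ref{known} are unique up to constants. Since $S_i$ is compact, we can make $\psi_i$ monic. The pairing on $L^+_{\omega_i}\times L^-_{\omega_i}$ is then $\epsilon_iee'^*$ for a constant $\epsilon_i$. Its Hermitian symmetry off $S$ reads $\epsilon_i\psi_i^*=(-1)^{m_i}\bar\epsilon_i\psi_i$, so $\epsilon_i$ is real. Rescaling both identifications makes $\epsilon_i=\pm1$, and proposition \ref{far} gives $\epsilon_i=1$. The freedom that remains is $T$.

Conversely, take a real flagged bundle trivial on every $P_x$. Its Hermitian forms are nondegenerate for all $x$ and positive for large $x$, hence positive everywhere. So it defines a solution, which is a monopole by proposition \ref{far}(i). Part (ii) of that proposition, with $K$ arbitrarily large, shows that $R^\pm$ are the reductions defined by rates of growth. \myqed

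\section{The vanishing theorem}\label{secvan}

\begin{theorem}\label{vanishing}
The flagged bundle of a monopole satisfies $H^0(\T,\cF_z(-2))=0$ for every representation $V$ and every $z\in\R$.
\end{theorem}

\pf Write $H$ and $H^\pm$ for $E$ and $E^\pm_z$ tensored with $L^{-z}(-2)$. Let $f$ be a section of $\cF_z(-2)=H/(H^+\oplus H^-)$. Lift $f$ locally to holomorphic sections of $H$, using the zero lift off $S$, and patch with a partition of unity. We get a smooth section $e$, supported in the interior of $K$, with
\[
\dbar e=\vartheta^++\vartheta^-,\qquad \vartheta^\pm\in\Omega^{0,1}(\T,H^\pm).
\]
The forms $\vartheta^\pm$ are $\dbar$-closed and supported in $K$.

The Penrose transform of $\vartheta^+$ is $\varphi(x)=\int_{P_x}\vartheta^+$. We recall \cite{H83} that this transform is injective on $H^1(\T,H)$ and that
\[
\bigl(\nabla^*\nabla+(\Phi-iz)^*(\Phi-iz)\bigr)\varphi=0.
\]
In particular $|\varphi|^2$ is subharmonic.

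For large $r$, let $D^\pm$ be the two discs of $P_x\cap K$. Stokes' theorem on $D^-$ gives
\[
\varphi(x)=\int_{D^+}\vartheta^+-\int_{D^-}\vartheta^-.
\]
By proposition \ref{far}(ii), a bounded vector of weight $\nu$ in $H^\pm$ has, on $D^\pm$, norm at most a constant times
\[
r^{\pm\nu(\kappa)/2}e^{\mp(\nu(\mu)-z)r}.
\]
This is bounded by the definition of $V_z^\pm$, even when $\nu(\mu)=z$. The discs have area $O(r^{-2})$. Restricting a $1$-form on $K$ to $P_x$ costs a factor $|d\eta_x/d\zeta|=O(r)$. Hence $|\varphi|=O(r^{-1})$, and $\varphi=0$ by the maximum principle.

Thus $\vartheta^+=\dbar b$ for a smooth section $b$ of $H$. It follows that $b$ defines a holomorphic section of $H/H^+$, and $e-b$ defines one of $H/H^-$. These two bundles are filtered by line bundles $L^a(n)$ with $a\neq0$, or with $a=0$ and $n\le-2$. None of these has a nonzero section on $\T$ \cite{H83}. So $b$ lies in $H^+$ and $e-b$ lies in $H^-$.

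Each local holomorphic lift of $f$ is therefore a sum of smooth sections of $H^+$ and $H^-$. The summands are holomorphic off $S$, where the decomposition is unique, and hence everywhere. So $f=0$. \myqed

\section{Nonsingularity}\label{secnonsing}

\subsection{Overview}

We must show that (C) forces $E$ to be trivial on $P_x$. The space $H^0(\T,\cF_z(-1))$ carries a Hermitian form, and we shall see that (C) makes it positive definite. A section of $E(-1)$ on $P_x$ gives a vector in this space for each $z$. We show that its norm squared is a convex function on all of $\R$. As it vanishes for large $|z|$, it is zero, and from this we deduce that the section is zero. We work with direct images on $\CP$, so the singularities of the curves play no part.

\subsection{Hermitian pairs}

\begin{definition}
A Hermitian pair is a holomorphic vector bundle $W$ on $\CP$ with a map $A:W\to W(2)$, equipped with a perfect sesquilinear pairing $h$ between antipodal fibres. We require that $h(w,w')$ be holomorphic for local holomorphic sections, that $h(w',w)=h(w,w')^*$, and that $\gamma=A/\zeta$ be self-adjoint.
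\end{definition}

We call the pair \emph{regular} if $W$ is trivial. Since $W$ has degree zero, this is equivalent to $H^0(W(-1))=0$. The pairing is then a nondegenerate Hermitian form on $H^0(W)$, and its number of negative squares is the \emph{index}. Regularity and the index are stable under small perturbations.

For real $t$, the \emph{twist} $W^t$ is the pair whose sections are the $(w_0,w_\infty)$ with $w_0=e^{t\gamma}w_\infty$. Its pairing is $h(w_0,w'_\infty)$ over $U_0$.

A \emph{cocycle} is a triple $(s_0,s_\infty,c)$ of sections of $W$ over $U_0$, $U_\infty$ and $\C^*$ with $s_0-s_\infty=\gamma c$. A \emph{coboundary} is a cocycle $(\gamma p_0,\gamma p_\infty,p_0-p_\infty)$ in which $p_0$ vanishes at $0$ and $p_\infty$ vanishes at $\infty$. A cocycle for $W$ gives one for $W^t$, with $c$ replaced, in the chart $U_0$, by
\begin{equation}\label{ct}
c_t=c-\frac{e^{t\gamma}-1}{\gamma}\,s_\infty.
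\end{equation}
If $W^t$ is regular, we expand $c_t=\sum y_n\zeta^n$ with $y_n\in H^0(W^t)$ and put
\[
N(t)=h(y_0,y_0).
\]
Adding a coboundary does not change $y_0$.

\begin{lemma}\label{convex}
Suppose that $W^t$ is regular of index zero for $t$ in an open interval. Then $N$ is convex there. If $N$ vanishes on the interval then the cocycle is a coboundary.
\end{lemma}

\pf Choose orthonormal frames $F_0=e^{t\gamma}F_\infty$ of $W^t$, smoothly in $t$. In these frames $A=A_0+A_1\zeta+A_2\zeta^2$, and self-adjointness says that $A_1=A_1^*$ and $A_2=-A_0^*$. We have $F_0^{-1}\dot F_0-F_\infty^{-1}\dot F_\infty=A/\zeta$. By Liouville's theorem and orthonormality, after a $t$-dependent unitary change of frame,
\[
F_0^{-1}\dot F_0=\tfrac12A_1+A_2\zeta,\qquad F_\infty^{-1}\dot F_\infty=-A_0/\zeta-\tfrac12A_1.
\]
Hence $A$ satisfies Nahm's equations
\begin{equation}\label{nahm}
\dot A_0=\tfrac12[A_0,A_1],\qquad\dot A_1=[A_0,A_2],\qquad \dot A_2=\tfrac12[A_1,A_2].
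\end{equation}

Put $y=F_0^{-1}c_t$, $a=F_0^{-1}s_0$ and $b=F_\infty^{-1}s_\infty=\sum_{n\le0}b_n\zeta^n$. Then
\[
a-b=Ay/\zeta,\qquad \dot y=-(\tfrac12A_1+A_2\zeta)y-b,\qquad\dot b_0=\tfrac12A_1b_0.
\]
Comparing coefficients gives $\dot y_{-1}=A_0y_0+\frac12A_1y_{-1}$ and
\begin{equation}\label{ydot}
\dot y_0=-\tfrac12A_1y_0-v,\qquad\mbox{where } v=A_2y_{-1}+b_0.
\end{equation}
Using \eqref{nahm} we find $\dot v=\frac12A_1v+A_2A_0y_0$. Therefore
\[
\ddot y_0=\bigl(\tfrac14A_1^2+\tfrac12A_0A_0^*+\tfrac12A_0^*A_0\bigr)y_0.
\]
The matrix is nonnegative, so $N=|y_0|^2$ is convex.

If $N$ vanishes then $y_0=v=0$. Fix $t$ and write $y=y_+-y_-$, where $y_\pm$ contain the positive and negative powers of $\zeta$. The function $a-Ay_+/\zeta=b-Ay_-/\zeta$ is holomorphic on $\CP$, and its value at $\infty$ is $v=0$. So the cocycle is the coboundary of $p_0=F_0y_+$ and $p_\infty=F_\infty y_-$. \myqed

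Now let $\cP$ be a real flagged bundle. Put $W_z=\pi_*\cF_z(-1)$ and let $A$ be multiplication by $\eta$. Let $\Pi$ be the meromorphic projection of $E$ onto $E_z^+$ along $E_z^-$. For sections of $E\otimes L^{-z}(-1)$ define
\[
h(e,e')=\Res\,\langle\Pi e,e'\rangle\,d\eta,
\]
where $\Res$ denotes the sum of the residues in a fibre of $\pi$.

The annihilator of $E_z^\pm$ is $E_z^\mp$, so $\Pi$ is self-adjoint and $h$ descends to $W_z$. The twist by $\cO(-1)$ and the relation $\eta^*=-\eta$ each contribute a sign under conjugation, so $h(e',e)=h(e,e')^*$. Up to twisting, $\cF_z$ is the cokernel of the map $E^+_z\to E/E_z^-$, whose determinant is monic in $\eta$. Thus $W_z$ is locally free. On each fibre of $\pi$, $h$ is the residue pairing between the cokernels of a matrix and its transpose, and this is perfect.

So $W_z$ is a Hermitian pair, and (C) says that every $W_z$ is regular. Call the numbers $\nu(\mu)$, for $\nu$ a weight of $V$, the \emph{levels}. If the closed interval between $z$ and $z-t$ contains no level then $W_{z-t}=W_z^t$.

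Suppose also that $s\in H^0(P_0,E(-1))$. Extend $s$ to sections $s_0$ and $s_\infty$ of $E(-1)$ over the Stein sets $\pi^{-1}U_0$ and $\pi^{-1}U_\infty$. With $c=(s_0-e^{-z\gamma}s_\infty)/\gamma$ we get a cocycle for each $W_z$. These are compatible with twisting, and another choice of extensions changes them by coboundaries. When $W_z$ is regular we write $\cN(z)$ for the resulting value of $h(y_0,y_0)$.

\subsection{Crossing a level}

\begin{lemma}\label{crossing}
Let $a$ be a level and suppose that $W_a$ is regular. Then $W_{a-t}$ is regular, of the same index, for all small $t$. Suppose that the index is zero, and let $N(t)$ be the smooth function defined by the twists $W_a^t$. Then
\[
\cN(a-t)=N(t)+C_\pm|t|+O(t^2)\qquad\mbox{as }t\to0^\pm,
\]
with constants $C_\pm\ge0$.
\end{lemma}

\pf Fix the sign $\varsigma=\pm1$ of $t$ and put $z=a-t$. We first compare $W_z$ with $W_a$ algebraically, and then find the limit of $W_z$ by rescaling.

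\medskip\noindent\emph{Step 1: the two pairs.} The weights that change side between $a$ and $z$ have $\nu(\mu)=a$. They have $\nu(\kappa)>0$ if $\varsigma=1$ and $\nu(\kappa)\le0$ if $\varsigma=-1$. Choose an orthonormal weight basis of their span, indexed by $l$, and put $k_l=|\nu(\kappa)|$. Let
\[
\cG=\Bigl(E\big/\bigl((E_a^+\cap E_z^+)+(E_a^-\cap E_z^-)\bigr)\Bigr)\otimes L^{-a}(-1).
\]
The images of $E_a^++E_a^-$ and of $E_z^++E_z^-$ in $\cG$ are
\[
\cM=\bigoplus_l\cO(k_l-1),\qquad\cM'=\bigoplus_l\cO(-k_l-1).
\]
Thus $W_a=\pi_*(\cG/\cM)$. Also $W_z=(W')^t$, where $W'=\pi_*(\cG/\cM')$.

Off $S$ we have $\cG=\cM$, so a section $e$ of $\cG$ has meromorphic components $e_l$ in $\cM$. In these components the inclusion of $\cM'$ is diagonal, with entries
\[
\chi_l=\psi^{\varsigma\nu}=\eta^{k_l}(1+O(\eta^{-1})).
\]
The two projections $\Pi$ differ by $\varsigma$ times the projection onto these components. The pairing on the $l$th component is $\varsigma^{k_l}\chi_l^{-1}e_le_l'^*$. So the forms $h$ of $W_a$ and $h'$ of $W'$ are related by
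\begin{equation}\label{hh}
h'(e,e')=h(e,e')+\sum_l\varsigma^{k_l+1}\Res\,\chi_l^{-1}e_le_l'^*\,d\eta.
\end{equation}

Let $W\subset\pi_*\cG$ consist of the sections with every $e_l=O(\eta^{-1})$ at infinity. Subtracting entire parts shows that $\pi_*\cG=W\oplus\pi_*\cM$, so $W\simeq W_a$. Subtracting $\chi_l$ times the entire part of $e_l/\chi_l$ shows that
\[
W'=W\oplus\mathcal U,\qquad \mathcal U=\bigoplus_l\bigoplus_{0\le j<k_l}\mathcal U_{lj},\qquad \mathcal U_{lj}=\cO(k_l-1-2j)\,\eta^j\subset\pi_*\cM.
\]
A meromorphic function which is $O(\eta^{-2})$ has total residue zero. So by \eqref{hh} this sum is orthogonal and $h'=h$ on $W$.

For $w\in W$ we have $\eta w=Aw+\sum_l J_lw$, where $J_l:W\to\cO(k_l+1)$ is the coefficient of $\eta^{-1}$ in $w_l$. The inclusion of the $l$th summand of $\cM'$ is $I_l+\chi_l^+$, where $I_l:\cO(-k_l-1)\to W$ and $\chi_l^+$ is the polynomial part of $\chi_l$. Multiplication by $\eta$ on $W'$ is therefore the map $A'$ with the following blocks.
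\begin{itemize}
\item On $W$ it is $A^\circ=A-\sum_{k_l=0}I_lJ_l$.
\item On $\mathcal U$ it is multiplication by $\eta$ modulo the $\chi_l^+$.
\item The off-diagonal blocks are $J_l:W\to\mathcal U_{l0}(2)$ and $-I_l:\mathcal U_{l,k_l-1}\to W(2)$, for $k_l>0$.
\end{itemize}

\noindent\emph{Step 2: a model.} Consider $L^\varsigma(k-1)$ on the curve $\eta^k=0$, with the form $\varsigma^{k+1}\Res\,\eta^{-k}ff'^*d\eta$. For each linear polynomial $u=u_0+u_1\zeta$ it has a global section $f_u$ given by
\[
(f_u)_0=u^{k-1}\exp(\varsigma\eta u_1/u),\qquad (f_u)_\infty=(u/\zeta)^{k-1}\exp(-\varsigma\eta u_0/\zeta u)\pmod{\eta^k}.
\]
Since $v^*=\bar v_1-\bar v_0\zeta$, we have
\[
f_uf_v^*=(uv^*)^{k-1}\exp\bigl(\varsigma\eta(u_0\bar v_0+u_1\bar v_1)/uv^*\bigr).
\]
So the form takes the value $(u_0\bar v_0+u_1\bar v_1)^{k-1}/(k-1)!$ on $(f_u,f_v)$. This kernel is positive of rank $k$. The direct image, which has rank $k$, thus has $k$ orthonormal sections. They are independent at every point, so the pair is regular of index zero.

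\medskip\noindent\emph{Step 3: rescaling.} The device is familiar from the theory of nilpotent orbits \cite{CKS}. Put $\delta=|t|^{1/2}$. Let $D$ act as $1$ on $W$ and as $\delta^{k_l-1-2j}$ on $\mathcal U_{lj}$. By step 1,
\[
D(tA')D^{-1}=X(\delta)+tY(\delta),
\]
where $X$ is block diagonal, $Y$ is off-diagonal, and both are polynomial in $\delta$. The block of $X$ on $W$ is $tA^\circ$. At $\delta=0$ its block on $\mathcal U$ is multiplication by $\varsigma\eta$ modulo the $\eta^{k_l}$.

The form $h'$ vanishes on $\mathcal U_{lj}\times\mathcal U_{lj'}$ when $j+j'<k_l-1$. Hence $h'(D^{-1}\cdot,D^{-1}\cdot)$ is also polynomial in $\delta$. At $\delta=0$ it is given on $\mathcal U$ by \eqref{hh} with $\chi_l=\eta^{k_l}$.

For real $\varepsilon$, let $W(\delta,\varepsilon)$ be the twist by $1$ of the pair $(W\oplus\mathcal U,X(\delta)+\varepsilon Y(\delta))$ with this form. Then $W(\delta,t)\simeq W_z$. On the other hand $W(0,0)$ is the orthogonal sum of $(W,h)$ and the models of step 2. This proves the first assertion.

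\medskip\noindent\emph{Step 4: the cocycle.} Our cocycle comes from one in $\pi_*\cG$. Subtracting a coboundary in $\pi_*\cM$, we arrange that the components of $s_0$ and $s_\infty$ are bounded at $\eta=\infty$. Then $c$ lies in $W$, and
\[
s_0=w_0+\sum_l u_l^0,\qquad s_\infty=w_\infty+\sum_l u_l,\qquad u_l^0-u_l=J_lc/\zeta.
\]
Here $w_0,w_\infty$ are sections of $W$ and $u^0_l,u_l$ are sections of $\cO(k_l-1)$. The cocycle for $W_a$ is $(w_0,w_\infty,c)$. In $W'$ we have
\[
s_\infty=w_\infty^\circ+\sum_{k_l>0}u_l,\qquad w_\infty^\circ=w_\infty-\sum_{k_l=0}I_lu_l,
\]
and similarly for $s_0$. The triple $(w_0^\circ,w_\infty^\circ,c)$ is a cocycle for $(W,A^\circ)$. Let $N^\circ(t)$ be its function.

Write $\mathsf e(Z)=(e^Z-1)/Z$. Consider the section of $W(\delta,\varepsilon)$ over $\C^*$ given by
\[
c-\mathsf e\bigl((X+\varepsilon Y)/\zeta\bigr)\Bigl(tw^\circ_\infty+\varepsilon\sum_{k_l>0}\delta^{k_l-1}u_l\Bigr),\qquad t=\varsigma\delta^2.
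\]
The norm squared of its constant coefficient is a smooth function of $(\delta,\varepsilon)$ near $(0,0)$. It is even in $\varepsilon$, as we see by changing the sign of $\mathcal U$. By \eqref{ct} it equals $\cN(z)$ at $\varepsilon=t$ and $N^\circ(t)$ at $\varepsilon=0$. Hence
\[
\cN(a-t)=N^\circ(t)+O(t^2).
\]

\noindent\emph{Step 5: the terms with $k_l=0$.} These occur only for $\varsigma=-1$, and otherwise $N^\circ=N$. Their effects on the right side of \eqref{ydot} add, so we treat one and drop the index $l$.

Write $I=I_0+I_1\zeta$ with $I_0,I_1\in H^0(W)$. Since $h'$ vanishes on $\cM'$, equation \eqref{hh} gives $h(If,w)=-f(Jw)^*$ for local sections $f$ of $\cO(-1)$. That is, $J=I_1^*-I_0^*\zeta$. Therefore
\[
A_1^\circ=A_1+I_0I_0^*-I_1I_1^*,\qquad A_2^\circ=A_2+I_1I_0^*.
\]
From $u^0-u=Jc/\zeta$, the coefficient of $\zeta^{-1}$ in $u$ is $I_0^*y_{-1}-I_1^*y_0$. So
\[
b_0^\circ=b_0+I_1(I_1^*y_0-I_0^*y_{-1}).
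\]
Substituting in \eqref{ydot} at $t=0$, we get
\[
\dot y_0^\circ-\dot y_0=-\tfrac12(I_0I_0^*+I_1I_1^*)y_0.
\]
Thus $N^\circ(t)=N(t)-t(|I_0^*y_0|^2+|I_1^*y_0|^2)+O(t^2)$. As $t<0$, this has the required form. \myqed

\subsection{The classification}

\begin{theorem}\label{criterion}
A real flagged bundle comes from a monopole if and only if it satisfies (C) for one nontrivial representation. It then satisfies (C) for all of them.
\end{theorem}

\pf Necessity is theorem \ref{vanishing}. Suppose that (C) holds for $V$. Every $W_z$ is regular, and by lemma \ref{crossing} its index is locally constant on $\R$. Since $W_z=0$ for large $|z|$, the index is always zero.

We claim that $H^0(P_x,E(-1))=0$ for every $x$. By translation we may take $x=0$. Let $s$ be a section. Its function $\cN$ is convex between levels by lemma \ref{convex}. By lemma \ref{crossing} it is continuous at each level, and its derivative does not decrease there. So $\cN$ is convex on $\R$. It vanishes for large $|z|$, and hence identically.

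We now show by descending induction that $s=0$. Suppose that $s$ lies in the subbundle defined by $R^-$ and the weights with $\nu(\mu)\le a$. The quotient of this by the weights with $\nu(\mu)<a$ is a sum of bundles $L^-_\nu$. On $P_0$, the bundle $L^-_\nu(-1)$ has sections only if $\nu(\kappa)>0$. So $s$ lies in $E_a^-(-1)$, and we may choose $s_0$ and $s_\infty$ there too.

We use the notation of the last proof, with $\varsigma=1$. The cocycle lies in $\pi_*\cM$. After the normalisation of step 4 it is $(\bar s,\bar s,0)$, where $\bar s\in H^0(\bigoplus_l\mathcal U_{l0})$ is the image of $s$ in the quotient above. Since $\cN$ vanishes just below $a$, lemma \ref{convex} shows that this is a coboundary in $W'$. This means that $\bar s=A'p$ for some $p\in H^0(W'(-2))$.

Now $W$ is trivial and $\mathcal U_{l,k_l-1}$ has degree at most zero. So $p$ has components only in the $\mathcal U_{lj}$ with $j<k_l-1$. On these $A'$ raises $j$ by one. Hence $A'p$ has no component in $\mathcal U_{l0}$, and $\bar s=0$. This completes the induction and proves the claim.

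Since $E$ has degree zero on $P_x$, it is trivial there. By Grothendieck's theorem $\cP|_{P_x}$ is given by a cocharacter. This acts trivially on $V$, so it is zero because $G$ is simple. The theorem follows from corollary \ref{monflag}. \myqed

\begin{theorem}\label{main}
For every compact simple group $G$, taking spectral data is a bijection from the gauge equivalence classes of generic monopoles of mass $\mu$ and charge $\kappa$ onto the spectral data satisfying (A), (B) and (C). Any one nontrivial representation may be used in (C).
\end{theorem}

\pf For $m_i>0$ we have $\pi_*\cO_{S_i}=\bigoplus_{j<m_i}\cO(-2j)$, so the only functions on $S_i$ are constants. Condition (B) therefore fixes each $\xi_i$ up to a phase, and $T$ acts transitively on these phases. By proposition \ref{dictionary}, spectral data satisfying (A) and (B) are the same as $T$-orbits of generic real flagged bundles. Now apply corollary \ref{monflag} and theorem \ref{criterion}. \myqed

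\section{Deforming the spectral data}\label{secdef}

Monopoles exist for every regular mass and all $m_i\ge0$ \cite{J}. To know the scope of theorem \ref{main} we must see how many are generic. We follow the method used by Nash \cite{N} for $SU(2)$, in which a borderline vanishing theorem removes the obstructions to deformation.

\begin{theorem}\label{dense}
Near the flagged bundle of any monopole, the real flagged bundles form a real analytic manifold of dimension $4\sum m_i$, and all of them come from monopoles. Outside a nowhere dense analytic subset, the curves $S_i$ are smooth and meet transversally with no triple points.
\end{theorem}

\pf We first describe flagged bundles as sections of a fibre bundle over $\CP$. For the classical groups compare \cite{AH,Hu}.

Consider a flagged bundle on a fibre $\C$ of $\pi$, or a holomorphic family of them, with the $L^\pm_\nu$ trivialised. For large $|\eta|$, the intersection $R^+\cap R^-$ has a distinguished frame, inducing the trivialisations of the $L_\nu^-$. Use it to extend the bundle and both reductions over $\eta=\infty$. The frames of $R^-$ inducing these trivialisations form an $N^-$-bundle on $\CP$. This has a unique section extending the given frame at $\infty$, because $\cO(-1)$ has no cohomology. In that frame $R^+$ is a based map $F:\CP\to G^\C/B^+$ of degree $\kappa$. Conversely such a map gives a flagged bundle on $\C$, the trivialisations of the $L^+_\nu$ being fixed by making the $\psi_i$ monic.

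The based maps form a complex manifold. Since the correspondence holds in families, the copies of this manifold over $U_0$ and $U_\infty$ glue holomorphically to a fibre bundle $Z\to\CP$. Sections of $Z$ are flagged bundles on $\T$. Conjugation defines an antiholomorphic involution of $Z$.

Let $\cF$ be the sheaf $\cF_0$ of the adjoint representation. Here $V_0^+=\mathfrak b^+$ and $V_0^-=\mathfrak n^-$, so on a compactified fibre we have
\[
0\to\mathfrak n^-\otimes\cO\to F^*T(G^\C/B^+)\to\cF\to0.
\]
Twisting by $\cO(-1)$ identifies the tangent space to the based maps with the sections of $\cF$ on the fibre. The identification sends a deformation to the class of $\dot gg^{-1}$ modulo $\mathfrak n^-+\mathrm{Ad}_g\mathfrak b^+$, and so is independent of the chart. The normal bundle of a section of $Z$ is therefore $\pi_*\cF$. For a monopole, theorem \ref{vanishing} shows that this is a sum of $2\sum m_i$ copies of $\cO(1)$.

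Kodaira's theorem \cite{K} states that if the normal bundle of a compact submanifold has no first cohomology, then the nearby submanifolds form a smooth complete family whose tangent spaces are the spaces of normal sections. We thus get a connected complex manifold $M$ of flagged bundles, of dimension $4\sum m_i$. We shrink it so that the normal bundle does not jump. Its real points form a totally real submanifold of the same real dimension. Those near our monopole are trivial on $P_x$ for $|x|\ge r_0$ by proposition \ref{far}, and for $|x|\le r_0$ by openness of triviality. So they are monopoles.

At each point of $M$, the tangent space $H^0(\T,\cF)$ generates $\cF$, because $\pi_*\cF$ is globally generated. The normal space to the Bruhat cell through $g$ is a quotient of the fibre of $\cF$. Hence $g$, as a function on $M\times\T$, is transverse to every cell. By Sard's theorem it remains so on $\{u\}\times\T$ for almost every $u\in M$. For such $u$ only cells of codimension at most two occur. The transversal used in lemma \ref{localform} then shows that the curves are smooth and meet transversally with no triple points.

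The set of $u$ where this last property fails is a closed analytic subset, since the curves are compact. It is not all of $M$, so it contains no open subset of the real points. \myqed

\section{Further properties and open issues}\label{secfurther}

\subsection{The groups $E_6$ and $E_7$}

Let $V$ be the $27$-dimensional representation of $E_6$ or the $56$-dimensional representation of $E_7$. It has a weight basis with $Y_iv_\nu=v_{\nu-\alpha_i}$ whenever $\nu-\alpha_i$ is a weight. For curves as in theorem \ref{dense}, condition (C) says that the following linear system has only the zero solution.

\begin{proposition}
A section of $\cF_z(-2)$ is a collection of meromorphic sections $u_{\nu,i}$ of $L_\nu^-\otimes L^{-z}(-2)$ on $S_i$, one for each pair with $\nu$ a weight of $V_z^+$ and $\nu-\alpha_i$ a weight of $V_z^-$, subject to two conditions.
\begin{enumerate}
\item[(i)] The poles of $u_{\nu,i}$ are simple and lie on curves $S_j$ for which $\nu+\alpha_j$ is a weight. If $j$ is joined to $i$, they lie in $S_{ij}$.
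\item[(ii)] Let $p\in S_i\cap S_j$ with $i,j$ not joined, and let $\nu(\alpha_i^\vee)=\nu(\alpha_j^\vee)=1$. Each of the following holds at $p$ whenever its terms are defined:
\[
u_{\nu,i}=u_{\nu,j},\qquad u_{\nu-\alpha_j,i}+\frac{\xi_j}{\psi_j}u_{\nu,i}\mbox{ is regular},\qquad\frac{\psi_j}{\xi_j}u_{\nu-\alpha_j,i}=\frac{\psi_i}{\xi_i}u_{\nu-\alpha_i,j}.
\]
\end{enumerate}
\end{proposition}

\pf Send $e$ to the restrictions $u_{\nu,i}=e_\nu|_{S_i}$. By \eqref{nfactor} this map is well defined on $\cF_z(-2)$ and is an isomorphism at the smooth points of $S$. It is injective, since $\cF_z$ has no sections supported at points.

At a point of $S_i\cap S_j$ write $e=\mathbf n^{-1}y$ with $y$ an arbitrary holomorphic vector. If $i$ and $j$ are joined, $V$ splits under $SL_3$ into summands of dimension $1$ and $3$. A chain $\nu+\alpha_j,\nu,\nu-\alpha_i$ has $e_\nu=y_\nu-\xi_jy_{\nu+\alpha_j}/\psi_j$, which can have a pole on $S_i$ exactly at the points of $S_{ij}$.

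If they are not joined, $V$ splits under $SL_2\times SL_2$ into summands of dimension $1$, $2$ and $4$. In the last case $e_\nu=y_\nu$ and $e_{\nu-\alpha_j}=y_{\nu-\alpha_j}-\xi_jy_\nu/\psi_j$, and likewise with $i$ in place of $j$. The relations in (ii) correspond to one, two or three of the four weights lying in $V_z^+$. \myqed

\subsection{Nahm's equations}

The proof of theorem \ref{criterion} attaches to every monopole, generic or not, and every representation a solution of Nahm's equations \eqref{nahm} between consecutive levels. Its characteristic polynomial is
\[
\det(\eta-A)=\prod_\nu(\psi^\nu)^{\dim V_\nu},
\]
the product being over the weights of $V_z^+$. For the $7$-dimensional representation of $G_2$, with $\alpha_1$ short, the six intervals carry the curves $S_1,S_2,2S_1,2S_1,S_2,S_1$.

We have characterised the spectral data, and through them these solutions. We have not found conditions on the matrices $A$ alone which single out an exceptional group. It would also be interesting to extend theorem \ref{criterion} to non-maximal symmetry breaking. There, unitary monopoles have been constructed from Nahm data in \cite{CN}, but the line bundles $L^\pm_\nu$ must be replaced by bundles of higher rank.

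\end{document}
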